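\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt} \vspace*{5mm}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}

\begin{document}

\title{Perfect sequence covering arrays of large strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiset of permutations of $[n]$ is a {\em perfect sequence covering array} of strength $k$ and multiplicity $\lambda$
if exactly $\lambda$ of its members contain any given sequence of $k$ distinct letters as a subsequence.

The known general upper bounds for such arrays give nothing when $k$ is close to $n$.
We prove an existence theorem that applies to all strengths and to all multiplicities above a threshold.
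It shows that for $n^\epsilon \le t \le n-2$ the smallest array of strength $n-t$ has size $n!\,n^{-\Theta(t)}$,
and that for $k=n^{1-o(1)}$ the smallest array of strength $k$ has size $(k!)^{1+o(1)}$.
We also give a lower bound on the multiplicity that is exponential in $n/k$ when $n=o(k^2)$, and we determine
the order of the smallest signed array of every fixed strength $k \ge 4$.

\vspace*{3mm}
\noindent
{\bf AMS subject classifications:} 05B30, 05B40, 05A05, 05D40\\
{\bf Keywords:} sequence covering array; directed design; rankwise independent permutations; smoothing parameter
\end{abstract}

\section{Introduction}

Throughout, $2 \le k < n$, the elements of $[n]=\{1,\ldots,n\}$ are called letters, and $\log$ is to base $2$.
We regard the members of $S_n$ as orderings of the letters and write $S_{n,k}$ for the set of ordered $k$-tuples of distinct letters.
A permutation {\em covers} $\kappa \in S_{n,k}$ if it has $\kappa$ as a subsequence.
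A multiset $X$ of permutations is a {\em perfect sequence covering array} ${\rm PSCA}(n,k)$ with {\em multiplicity} $\lambda \ge 1$
if every $\kappa \in S_{n,k}$ is covered by exactly $\lambda$ members of $X$. We call $k$ its {\em strength}.
Such an array has $\lambda k!$ members.
Following Yuster \cite{yuster}, we denote the least possible multiplicity by $g(n,k)$ and the least possible size by $g^*(n,k)=k!\,g(n,k)$.
Thus $k! \le g^*(n,k) \le n!$.

Most of what is known concerns small $k$.
Yuster proved that $g(n,3)=n^{1+o(1)}$, gave polynomial lower bounds for every fixed $k \ge 3$, and asked for good upper bounds.
Iurlano \cite{iurlano} connected the problem with the rankwise independent families of Itoh, Takei and Tarui \cite{ITT}.
In particular, a rank bound of Bargachev \cite{bargachev} gives
\begin{equation}\label{e:barg}
g^*(n,k) \ge \frac{n!}{3\,(n-\lfloor k/2 \rfloor)!} \qquad (k \ge 4)\;.
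\end{equation}
In the other direction, the $k$-wise uniform sets of permutations of Kuperberg, Lovett and Peled \cite{KLP} show that
$g^*(n,k) \le (cn)^{ck}$ for an absolute constant $c$.
There are explicit constructions of size $O_k(n^{k(k-2)})$ by Gentle \cite{gentle} and of size $n^{O(k)}$ by Harvey and Sahami \cite{HS}.

The oldest questions in the area concern the opposite end of the range.
An array of strength $n-t$ and multiplicity one is a perfect code in $S_n$ that corrects $t$ deletions.
Levenshtein \cite{levenshtein} constructed such codes for $t=1$, so $g^*(n,n-1)=n!/n$.
For $t \ge 2$ they are conjectured not to exist, apart from the strengths $2$ and $4$; see \cite{GHW}.
Chee, Colbourn, Horsley and Zhou \cite{CCHZ} proved that $g(2k,k)>1$ for $k \ge 3$.
This leaves the question of how small the arrays can be when larger multiplicities are allowed.
All the general upper bounds above exceed $n!$ when $k$ is close to $n$.
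In that range we know of no earlier general bound better than $n!/n$, which comes from Levenshtein's code.

Our main result is the following existence theorem.

\begin{theorem}\label{t:1}
There is an absolute constant $C$ such that for all $2 \le k < n$, a ${\rm PSCA}(n,k)$ with multiplicity $\lambda$ exists for every integer
$$
\lambda \;\ge\; \binom{n}{k} \cdot \min \left\{ C n^6\, 2^k \;,\; n^{C \log n} \sqrt{(n-k)!} \right\}.
$$
\end{theorem}

The second term in the minimum, together with the trivial lower bound, gives
$$
n^{-t} \;\le\; \frac{g^*(n,n-t)}{n!} \;\le\; \frac{n^{C\log n}}{\sqrt{t!}}\;.
$$
For large $n$ this beats Levenshtein's density $1/n$ as soon as $t \ge \log^2 n$.
The next statements follow directly from Theorem \ref{t:1}, (\ref{e:barg}) and $g^*(n,k) \ge k!$.

\begin{corollary}\label{c:1}
(i) For fixed $\epsilon>0$ and $n^\epsilon \le t \le n-2$ we have $g^*(n,n-t)=n!\,n^{-\Theta(t)}$.
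If $t=\omega(n/\log n)$, then $g^*(n,n-t)=n!\,n^{-(1-o(1))t}$.\\
(ii) If $k \to \infty$, then $n^{(1/2-o(1))k} \le g^*(n,k) \le n^{(1+o(1))k}$.
If $k=n^{1-o(1)}$, then $g^*(n,k)=(k!)^{1+o(1)}$.\\
(iii) $g(n,k) \le Cn^6\,3^n$ for all $k$.
\end{corollary}

The bound (\ref{e:barg}) is weaker than the trivial bound when $n=o(k^2)$.
Our second result shows that in this range the multiplicity must still grow exponentially with $n/k$.

\begin{theorem}\label{t:2}
For every integer $s$ with $1 \le s < k/2$,
$$
g(n,k) \ge \binom{n-k+2s}{s} \frac{(k-2s)^s}{k^{2s}}\;.
$$
In particular, if $n/k \to \infty$ and $n=o(k^2)$, then $g(n,k) \ge e^{(1-o(1))n/k}$.
\end{theorem}

We do not determine the exponent of $g(n,k)$ for fixed $k$, and we have not tried to optimize the factor $n^6$.
We can show, however, that the exponent in (\ref{e:barg}) cannot be raised by an argument that ignores the signs of the multiplicities.
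A {\em signed} ${\rm PSCA}(n,k)$ is a function $x:S_n \to \Z$ such that the permutations covering any $\kappa \in S_{n,k}$
have the same total weight $\lambda \ge 1$. Its size is $\sum_\pi |x(\pi)|$.

\begin{theorem}\label{t:3}
For every fixed $k \ge 4$, the minimum size of a signed ${\rm PSCA}(n,k)$ is $\Theta(n^{\lfloor k/2 \rfloor})$.
The upper bound is attained with $\lambda=1$.
\end{theorem}

The proof of Theorem \ref{t:1} is probabilistic. As in \cite{KLP}, we work with the space of linear constraints and its lattice
of integer-valued functions. We choose a random sample of permutations, solve the constraints with positive real weights on the sample,
and round these weights to integers. By Poisson summation, the rounding is possible if a certain decoding problem modulo $1$ can be solved.
A decoder based on local relations among permutations loses a factor $2^k$, which is too much when $n-k=o(n/\log n)$.
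The main new ingredient, Lemma \ref{l:theta}, is a lattice estimate that avoids this loss.

Section 2 proves Theorem \ref{t:2}. Section 3 contains the lattice estimates, and Section 4 derives Theorem \ref{t:1} from them.
Section 5 proves Theorem \ref{t:3}, and we close with open problems.

\section{The lower bound}

Let ${\bf 1}_\kappa$ be the indicator function of the set of permutations that cover $\kappa$.
A function $f:S_n \to \R$ has {\em degree at most $j$} if it is a sum of functions, each depending only on the relative order of at most $j$ letters.
Let $V$ be the space of functions of degree at most $k$. It is spanned by the ${\bf 1}_\kappa$ with $\kappa \in S_{n,k}$.
Write $\E f$ for the average of $f$ over $S_n$. Then $X$ is a ${\rm PSCA}(n,k)$ with multiplicity $\lambda$ if and only if
\begin{equation}\label{e:design}
\sum_{\pi \in X} f(\pi) = \lambda k!\, \E f \qquad \mbox{for all } f \in V\;.
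\end{equation}

To prove Theorem \ref{t:2} we apply Rao's argument \cite{rao} to the derived arrays of \cite{CCHZ}.
Let $X$ satisfy (\ref{e:design}) and put $r=k-2s$.
For an $s$-set $A \subseteq [n] \setminus [r]$ and a map $\gamma:A \to [r]$, let $f_{A,\gamma}$ be the indicator of the following event:
the letters of $[r]$ appear in increasing order, and each $a \in A$ is preceded by exactly $\gamma(a)$ of them.

These functions are linearly independent. Indeed, take a permutation in the event of $(A,\gamma)$ in which all letters outside $A \cup [r]$ come first.
It belongs to none of the other events.
The product of two of the functions has degree at most $r+2s=k$.
So by (\ref{e:design}) their Gram matrix on $X$ is a positive multiple of their Gram matrix on $S_n$, and they remain independent on $X$.
They are all supported on the $\lambda k!/r! \le \lambda k^{2s}$ members of $X$ in which $[r]$ is increasing.
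Hence $\lambda k^{2s} \ge \binom{n-r}{s}r^s$, which is the first claim.

For the second claim take $s=\lfloor n/k \rfloor=o(k)$. The bound is then at least $((1-o(1))n/k)^s/s!=e^{(1-o(1))n/k}$. \qed

\section{Integer-valued functions}

For a real function $f$ on a finite set, $|f|$ denotes the Euclidean norm $(\sum_x f(x)^2)^{1/2}$.

For $\pi \in S_n$ and $A \subseteq [n]$, let $\pi_A$ list the letters of $A$ in the order given by $\pi$, followed by the other letters in increasing order.
For disjoint $S,T \subseteq [n]$ put
$$
\Delta_{S,T}f(\pi)=\sum_{A \subseteq S}(-1)^{|S \setminus A|} f(\pi_{A \cup T})\;, \qquad \Delta_S=\Delta_{S,\emptyset}\;.
$$
M\"obius inversion gives $f=\sum_S \Delta_S f$, and $\Delta_S f$ depends only on the order of $S$.
The permutations $\pi_A$ and $\pi_{A \cup \{a\}}$ differ only in the position of $a$.
Thus $\Delta_{S,T}{\bf 1}_\kappa=0$ whenever some letter of $S$ is missing from $\kappa$.
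In particular, $\Delta_{S,T}$ vanishes on $V$ when $|S|>k$.

\begin{lemma}\label{l:local}
(a) If $f \in V$ is integer-valued, then $k!\,\E f \in \Z$.\\
(b) If $u \in V+\Z^{S_n}$ and $|u(\pi)|<2^{-k-1}$ for all $\pi$, then $u \in V$.
\end{lemma}
\Proof
(a) We have $f=\sum_{|S| \le k}\Delta_S f$. Each term is an integer-valued function of the order of $S$, so its average is a multiple of $1/|S|!$.

(b) If $|S|=k+1$, then $\Delta_{S,T}u(\pi)$ is an integer of absolute value less than $1$, so it is zero.
Every $\Delta_{S'}u$ with $|S'|>k$ is a signed sum of such terms. Hence $u=\sum_{|S| \le k}\Delta_S u \in V$. \qed

The next lemma is a substitute for the operators $\Delta_{S,T}$. It provides functionals that have small norm on average,
at the price of being integral only in a triangular sense.

\begin{lemma}\label{l:top}
There is an absolute constant $C_0$ with the following property. Let $j \ge 3$, let $M_j=j^{C_0 \log j}$, and let $U$ be the space of
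functions on $S_j$ of degree at most $j-1$. There is a random list $w_1,w_2,\ldots$ of at most $M_j\, j!$ linear functionals on $\R^{S_j}$ such that:
\begin{enumerate}
\item[(i)] their common kernel is $U$;
\item[(ii)] if $z$ is integer-valued and $w_1(z)=\cdots=w_{i-1}(z)=0$, then $w_i(z) \in \Z$;
\item[(iii)] $\E \sum_i w_i(f)^2 \le M_j |f|^2$ for every fixed $f$.
\end{enumerate}
\end{lemma}
\Proof
For bounded $j$ we can use an integral basis of $U^\perp$, so assume that $j$ is large.
A point of $[0,1]^j$ with distinct coordinates orders the letters. In this way we view functions on $S_j$ as elements of $L^2([0,1]^j)$,
with $\|f\|_2^2=|f|^2/j!$.

\medskip
\noindent{\em A random grid.}
Put $q=\lfloor j/(6\ln j) \rfloor$. Divide $[0,1]$ into $q$ equal {\em buckets}, numbered $0,\ldots,q-1$, and divide each bucket into three equal {\em cells}.
Independently for each letter $a$, let $s_{a,0},\ldots,s_{a,q-1}$ be the stationary Markov chain on $\{0,1,2\}$ with transition matrix
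$$
\frac12 \left( \begin{array}{ccc} 1&1&0\\ 1&0&1\\ 0&1&1 \end{array} \right).
$$
Its stationary distribution is uniform and its eigenvalues are $1,\frac12,-\frac12$.
Given the chains, choose independently a uniform point $\xi_{a,l}$ in cell number $s_{a,l}$ of bucket $l$.

Let $Q=\{0,\ldots,q-1\}^j$. For $x \in Q$ put $\xi(x)=(\xi_{1,x_1},\ldots,\xi_{j,x_j})$, and define $B:\R^{S_j} \to \R^Q$ by $Bf(x)=f(\xi(x))$.
If $x$ is chosen uniformly, then $\xi(x)$ is uniform in $[0,1]^j$. So
\begin{equation}\label{e:B}
\E |Bf|^2=\mu |f|^2\;, \qquad \mbox{where } \mu=q^j/j!\;.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\R^Q$ onto the functions that sum to zero along every axis-parallel line.
It annihilates each function that does not depend on some coordinate, so $\Pi B$ vanishes on $U$.

\medskip
\noindent{\em The grid sees $U^\perp$.}
We claim that
\begin{equation}\label{e:lower}
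\E |\Pi B f|^2 \ge \mu\, j^{-30} |f|^2 \qquad \mbox{for all } f \in U^\perp\;.
\end{equation}
Let $\phi \in L^2[0,1]$, let $\bar\phi=\frac1q \sum_l \phi(\xi_{a,l})$, and let $v_l$ be the standard deviation of $\phi(\xi_{a,l})$.
The covariance of the terms $l$ and $l'$ is at most $2^{-|l-l'|}v_l v_{l'}$.
Hence ${\rm Var}(\bar\phi) \le 3q^{-2}\sum_l v_l^2 \le \frac3q {\rm Var}(\phi)$, and therefore
$$
\E\, \frac1q \sum_l (\phi(\xi_{a,l})-\bar\phi)^2 \ge \left(1-\frac3q\right) {\rm Var}(\phi)\;.
$$
This is an inequality between two positive semidefinite forms on $L^2[0,1]$, so it holds for their $j$th tensor powers as well.
Since the letters are independent, we obtain
$$
q^{-j}\,\E |\Pi Bf|^2 \ge \left(1-\frac3q\right)^j \Big\| \prod_a (I-P_a) f \Big\|_2^2\;,
$$
where $P_a$ integrates out coordinate $a$.
The $P_a$ are commuting orthogonal projections, so the last squared norm is at least $\|f\|_2^2-\sum_a \|P_a f\|_2^2$.

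Fix the order of the letters other than $a$, and let $f_1,\ldots,f_j$ be the values of $f$ for the $j$ positions of $a$.
They sum to zero because $f \in U^\perp$. We have $P_af=\sum_l p_l f_l$, where $p_1,\ldots,p_j$ are the gaps formed by $j-1$ uniform points of $[0,1]$.
The gaps are independent of the order and satisfy $\E\, p_l p_{l'}=(1+\delta_{ll'})/(j(j+1))$.
It follows that $\|P_af\|_2^2=\|f\|_2^2/(j+1)$, so the squared norm above is at least $\|f\|_2^2/(j+1)$.
Finally $(1-3/q)^j \ge e^{-4j/q} \ge j^{-28}$, and (\ref{e:lower}) follows.

\medskip
\noindent{\em The grid has few repetitions.}
Call $x \in Q$ {\em bad} if at least $40$ cells contain no coordinate of $\xi(x)$, and {\em good} otherwise.
Write $B=B_{\rm good}+B_{\rm bad}$ accordingly.
For a uniform point of $[0,1]^j$, the probability of having at least $40$ empty cells is at most $(3q\,e^{-j/3q})^{40} \le j^{-40}$.
This event is independent of the order of the coordinates. Thus
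\begin{equation}\label{e:bad}
\E |B_{\rm bad}f|^2 \le \mu\, j^{-40}|f|^2\;.
\end{equation}

Next we count the good $x$ for which $\xi(x)$ has a given order $\pi$. Such an $x$ is determined by the number of letters that it puts in each bucket.
Call a bucket $l \le q-2$ {\em regular} if its last cell and the first cell of bucket $l+1$ are both occupied.
Fewer than $40$ of these buckets are irregular.
Suppose that $l$ is regular, that $a$ is its last letter, and that $a'$ follows $a$ in $\pi$.
Then $s_{a,l}=2$ and $s_{a',l+1}=0$. The chain cannot jump from $2$ to $0$, so $s_{a',l} \le 1$ and $\xi_{a',l}<\xi_{a,l}$.
Hence, once we know where bucket $l$ starts in $\pi$, it consists of the longest run from that place along which $\xi_{\cdot,l}$ increases.
So $x$ is determined by $\pi$ together with the irregular buckets and their sizes. There are at most $(q(j+1))^{40} \le j^{80}$ choices, and therefore
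\begin{equation}\label{e:good}
|B_{\rm good}f|^2 \le j^{80}|f|^2\;.
\end{equation}

\medskip
\noindent{\em Taking many grids.}
Let $W$ be a fixed subspace of $U^\perp$ of dimension $d$, and let $W'=W \cap \ker \Pi B$ have dimension $d'$.
Evaluate the Hilbert--Schmidt norm of $\Pi B$ on $W$ using an orthonormal basis that extends one of $W'$. By (\ref{e:good}),
$$
\|\Pi B|_W\|_{\rm HS}^2 \le 2j^{80}(d-d')+2\,\|B_{\rm bad}|_W\|_{\rm HS}^2\;.
$$
Taking expectations and using (\ref{e:lower}) and (\ref{e:bad}), we get $\E(d-d') \ge \alpha d$ with $\alpha=\mu j^{-111} \le 1$.
Now take $J=\lceil j^2/\alpha \rceil$ independent grids, and note that $J\mu \le 2j^{113}$.
The expected dimension of the common kernel of their maps $\Pi B$ inside $U^\perp$ is at most $j!\,e^{-j^2} \le 1/2$.
So with probability at least $1/2$, their common kernel in $\R^{S_j}$ is exactly $U$.

\medskip
\noindent{\em The functionals.}
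For each grid and each letter $a$, independently order the standard basis of $\R^q$ at random as $e_0,\ldots,e_{q-1}$, and put
$$
h_{a,l}=e_l-\frac{e_0+\cdots+e_{l-1}}{l} \qquad (1 \le l \le q-1)\;.
$$
The functionals of the grid are $f \mapsto \langle h_{1,l_1} \otimes \cdots \otimes h_{j,l_j},Bf \rangle$, in lexicographic order of $(l_1,\ldots,l_j)$.
Concatenating over the grids gives a list of length at most $Jq^j \le 2j^{113}j!$.

The vectors $h_{a,l}$ span the zero-sum subspace of $\R^q$, so the functionals of one grid have common kernel $\ker \Pi B$.
The integral vector $e_l-e_0$ equals $h_{a,l}$ plus a combination of $h_{a,1},\ldots,h_{a,l-1}$.
Taking tensor products, each functional differs from an integral one by a combination of earlier functionals. This gives (ii).

By symmetry, $\E\, h_{a,l}h_{a,l}^T$ is $(1+1/l)/(q-1)$ times the projection onto the zero-sum subspace. So by (\ref{e:B}),
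$$
\E \sum_i w_i(f)^2 \le J\mu \left(1+\frac{1+\ln q}{q-1}\right)^j |f|^2 \le j^{O(\log j)}|f|^2\;.
$$
Conditioning on the event that (i) holds at most doubles this expectation, and (iii) follows. \qed

Let $P$ be the orthogonal projection of $\R^{S_n}$ onto $V^\perp$, and let $L=P(\Z^{S_n})$. Since $V$ is a rational subspace, $L$ is a lattice.
The following lemma bounds the smoothing parameter \cite{MR} of its dual lattice $V^\perp \cap \Z^{S_n}$.

\begin{lemma}\label{l:theta}
Let $K=4n^3M_n$. For all large $n$ and all $k$,
$$
\sum_{r \in L \setminus \{0\}} e^{-K|r|^2} \le \frac1n\;.
$$
\end{lemma}
\Proof
For $S \subseteq [n]$, call $\{\pi_S : \pi \in S_n\}$ the {\em block} of $S$, and identify it with the set of orderings of $S$.
For each $S$ with $|S|>k$, apply the functionals of Lemma \ref{l:top} to the restriction of a function to the block of $S$.
Concatenate these lists into one list $w_1,\ldots,w_T$, where $T \le 2^n M_n n!$. It still satisfies (ii).
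Blocks of distinct sets of the same size are disjoint, so $\E \sum_i w_i(f)^2 \le nM_n|f|^2$.

The common kernel of the list is $V$. Indeed, a function of the order of $S'$ restricts on the block of $S$ to a function of the order of $S \cap S'$.
So $V$ is contained in the kernel. Conversely, suppose that $f$ is in the kernel and has degree exactly $j>k$.
Write $f=\sum_{|S|=j}f_S$, with $f_S$ a function of the order of $S$.
Restricting to the block of $S$ shows that $f_S$ has degree less than $j$. This holds for all $S$, a contradiction.

Map $r \in L$ to the integer vector with coordinates $\lfloor w_i(r)+1/2 \rfloor$. This map is injective.
For if $r-r'=Pz \ne 0$ with $z$ integer-valued, then $w_i(r)-w_i(r')=w_i(z)$ for all $i$, and the first nonzero $w_i(z)$ is an integer.
Also $|\lfloor y+1/2 \rfloor| \le 2|y|$ for real $y$. So by Jensen's inequality,
$$
\sum_{r \in L} e^{-K|r|^2} \le \E \sum_{r \in L} \exp\Big(-4n^2\sum_i w_i(r)^2\Big)
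\le \Big(\sum_{a \in \Z}e^{-n^2a^2}\Big)^{2^nM_nn!} \le 1+\frac1n\;.
$$
The term $r=0$ contributes $1$. \qed

\section{The upper bound}

In this section we prove Theorem \ref{t:1}. Until its last paragraph $n$ is large, and all $o(1)$ terms are uniform in $k$. Put
$$
t=n-k\;, \qquad D=|S_{n,k}|=\frac{n!}{t!}\;, \qquad \tau=\max\left\{2^{-k-5},(K\,t!)^{-1/2}\right\}\;,
$$
so that $\tau \le 1/128$. Since $K=n^{O(\log n)}$, it suffices to construct an array for every integer $\lambda \ge n^6\binom{n}{k}/\tau$.

The {\em sample} is a sequence $\pi_1,\ldots,\pi_m$ of independent uniform permutations. It consists of $n^2+1$ {\em batches} of size $b=n^2D$, so $m=(n^2+1)b$.
We first find real weights on it, by the standard method for sampling subspaces of $L^1$ (see \cite{talagrand}).

\begin{lemma}\label{l:real}
With probability $1-o(1)$ there are real numbers $p_i \ge 1/(2m)$ such that $\sum_i p_if(\pi_i)=\E f$ for all $f \in V$.
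\end{lemma}
\Proof
Let $\Gamma$ be the reproducing kernel of $V$, so that $f(\rho)=\E_\pi f(\pi)\Gamma(\pi,\rho)$ for $f \in V$.
Relabeling the letters preserves $V$ and acts transitively on $S_n$. Hence
$\E_\rho \Gamma(\pi,\rho)^2=\Gamma(\pi,\pi)=\dim V \le D$, and $|\Gamma(\pi,\rho)| \le D$.

Let $\psi(y)$ be either $y$ or $|y|$, and let $\varepsilon_i$ be independent random signs.
The symmetrization and contraction inequalities \cite[Lemma 6.3 and Theorem 4.12]{LT} state that for a $1$-Lipschitz $\psi$ with $\psi(0)=0$ and any class of functions $f$,
$$
\E \sup_f \Big|\frac1m\sum_i \psi(f(\pi_i))-\E\psi(f)\Big| \le 4\,\E \sup_f \Big|\frac1m\sum_i \varepsilon_i f(\pi_i)\Big|\;.
$$
Let $f$ range over the members of $V$ with $\E_\pi|f(\pi)| \le 1$.
Then the supremum on the right is at most $\max_\pi |\frac1m\sum_i \varepsilon_i\Gamma(\pi,\pi_i)|$.
Since $D\log n!=o(m)$, Bernstein's inequality and a union bound show that its expectation is $o(1)$.
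So with probability $1-o(1)$, all $f \in V$ satisfy
$$
\Big|\E f-\frac1m\sum_i f(\pi_i)\Big| \le \frac14\,\E_\pi|f(\pi)| \le \frac1{2m}\sum_i|f(\pi_i)|\;.
$$
By the Hahn--Banach theorem there are $c_i \in [-\frac12,\frac12]$ with $\E f-\frac1m\sum_if(\pi_i)=\frac1m\sum_ic_if(\pi_i)$ on $V$.
Take $p_i=(1+c_i)/m$. \qed

We now describe the decoding problem. Let $\T=V/(V \cap \Z^{S_n})$. This is a compact torus, whose elements are functions $S_n \to \R/\Z$.
Write $\|y\|$ for the distance from $y$ to the nearest integer.
Let $\theta$ be uniform in $\T$, and let $\eta_1,\ldots,\eta_m$ be independent centered Gaussians with standard deviation $\sigma=\tau/n$.
With probability $1-o(1)$ all $|\eta_i|$ are less than $\tau$.
A randomized {\em decoder} is given the sample and the observations
$$
y_i=\theta(\pi_i)+\eta_i \pmod 1 \qquad (1 \le i \le m)\;.
$$
Its task is to find the orthogonal projection $\eta_Y$ of $\eta=(\eta_i)$ onto
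$$
Y=\Big\{x \in \R^m : \sum_i x_if(\pi_i)=0 \mbox{ for all } f \in V\Big\}\;.
$$

The first step is to recover $\theta$ approximately. We use an Occam-type bound \cite{BEHW} followed by symmetry and a majority vote,
a scheme familiar from Reed--Muller decoding (see \cite{AS}).
For each of the first $n^2$ batches, say batch $\ell$, the decoder chooses $\theta_\ell$ uniformly from the open set of those $\theta' \in \T$
with $\|\theta'(\pi_i)-y_i\|<\tau$ for all $i$ in the batch. If this set is empty, it chooses uniformly from $\T$.
Given the sample and $\eta$, the errors $\phi_\ell=\theta_\ell-\theta$ are independent, and $\phi_\ell$ is uniform on
\begin{equation}\label{e:err}
\{\phi \in \T : \|\phi(\pi_i)-\eta_i\|<\tau \mbox{ for all $i$ in batch } \ell\}\;,
\end{equation}
or on $\T$ if this set is empty.
Let ${\cal E}$ be the event that for every $\pi \in S_n$, more than half of the indices $\ell$ satisfy $\|\phi_\ell(\pi)\| \le 4\tau$.

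\begin{lemma}\label{l:approx}
${\cal E}$ has probability $1-o(1)$. Moreover, suppose that for a fixed sample the conditional probability of ${\cal E}$ exceeds $1/2$.
Then every $f \in V$ that takes integer values on this sample takes integer values on all of $S_n$.
\end{lemma}
\Proof
Every element of $\T$ can be written as $\sum_\kappa c_\kappa {\bf 1}_\kappa$ with $0 \le c_\kappa<1$.
Rounding the coefficients gives a set ${\cal N}$ of at most $\lceil D/\tau \rceil^D=2^{O(Dn\log n)}$ elements of $\T$ such that every element of $\T$
is within $\tau$ of one of them at all permutations.
We have $|{\cal N}| \cdot 0.99^b=o(1)$. So with probability $1-o(1)$, every $\psi \in {\cal N}$ with $\|\psi(\pi_i)\| \le 3\tau$ throughout batch $\ell$
satisfies $\|\psi(\pi)\| \le 3\tau$ for at least $99\%$ of all $\pi$.

If all $|\eta_i|<\tau$, then (\ref{e:err}) contains $0$, and $\|\phi_\ell(\pi_i)\| \le 2\tau$ throughout the batch.
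Hence with probability $1-o(1)$ we have $\|\phi_\ell(\pi)\| \le 4\tau$ for at least $99\%$ of all $\pi$.
The distribution of $\phi_\ell$ is invariant under relabeling the letters.
So $\Pr(\|\phi_\ell(\pi)\|>4\tau) \le 0.02$ for each fixed $\pi$.
The $\phi_\ell$ come from independent batches, so ${\cal E}$ fails with probability at most $n!\,(2\sqrt{0.02})^{n^2}=o(1)$.

For the second claim let $a$ be an integer. The sets (\ref{e:err}) are invariant under adding $af$.
So, given the sample, $(\phi_\ell)_\ell$ and $(\phi_\ell+af)_\ell$ have the same distribution, and with positive probability both have the property that defines ${\cal E}$.
Two majorities intersect, so $\|af(\pi)\| \le 8\tau<1/3$ for every $\pi$.
Every non-integer has a multiple at distance at least $1/3$ from $\Z$. Since $a$ was arbitrary, $f(\pi) \in \Z$. \qed

\begin{lemma}\label{l:exact}
There is a decoder that outputs $\eta_Y$ with probability $1-o(1)$.
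\end{lemma}
\Proof
Condition on $\theta$ and on everything concerning the first $n^2$ batches, and assume that ${\cal E}$ holds.
The decoder picks $\theta^* \in \T$ such that for every $\pi$, more than half of the $\theta_\ell(\pi)$ are within $4\tau$ of $\theta^*(\pi)$.
This is possible because $\theta$ is such an element.
Then $\theta-\theta^*$ is represented by a real function $u \in V+\Z^{S_n}$ with $|u(\pi)| \le 8\tau$ for all $\pi$.
If all $|\eta_i|<\tau$, then reducing $y_i-\theta^*(\pi_i)$ into $[-\frac12,\frac12)$ gives the decoder the real numbers
$$
u_i=u(\pi_i)+\eta_i \qquad (1 \le i \le m)\;.
$$
It now suffices to find $Pu$, which belongs to $L$. Indeed, $u-Pu \in V$, so the projection of the vector $(u_i-Pu(\pi_i))_i$ onto $Y$ is $\eta_Y$.

If $\tau=2^{-k-5}$, then $Pu=0$ by Lemma \ref{l:local}(b). So assume that $\tau^2=1/(K\,t!)$.
We run a median-of-means tournament (see \cite{LM}) on the last batch.
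Write $\|r\|_2^2=|r|^2/n!$, and let $r \in L$ with $0<\|r\|_2 \le 16\tau$.
For $i$ in the last batch, the variables $(u(\pi_i)+\eta_i)\,r(\pi_i)$ are independent.
They have mean $\E(ur)=\E(Pu \cdot r)$ and variance at most $65\tau^2\|r\|_2^2$.
Split them into $G=\lfloor b/c \rfloor$ groups of size
$$
c=\lceil 13000\,\tau^2/\|r\|_2^2 \rceil \le 14000\,\tau^2/\|r\|_2^2\;,
$$
and let $m_r$ be the median of the group averages (zero if $G=0$).
By Chebyshev's inequality, a group average is at distance at least $\|r\|_2^2/2$ from its mean with probability at most $0.02$.
Also $b/c \ge n^2K|r|^2/14000 \ge K|r|^2$. Hence
$$
\Pr\Big(|m_r-\E(Pu \cdot r)| \ge \|r\|_2^2/2\Big) \le (2\sqrt{0.02})^G \le e^{1-K|r|^2}\;.
$$
By Lemma \ref{l:theta}, with probability $1-o(1)$ this happens for no $r$.

The decoder looks for $v \in L$ with $\|v\|_2 \le 8\tau$ such that $|m_r-\E(vr)|<\|r\|_2^2/2$ for all $r$ as above.
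Then $v=Pu$ qualifies. If another $v$ qualified, the choice $r=v-Pu$ would give $\|r\|_2^2=\E(vr)-\E(Pu \cdot r)<\|r\|_2^2$.
So the decoder finds $Pu$. \qed

We can now complete the proof of Theorem \ref{t:1}. By the three lemmas, we may fix a sample for which the weights $p_i$ exist,
${\cal E}$ has conditional probability greater than $1/2$, and the decoder succeeds with conditional probability at least $2/3$.
Put $N=\lambda k!$. By (\ref{e:design}) we need a solution in nonnegative integers of
\begin{equation}\label{e:system}
\sum_i x_if(\pi_i)=N\,\E f \qquad \mbox{for all } f \in V\;.
\end{equation}
The vector $x^*=(Np_i)_i$ is a real solution.

There is also an integer solution $x^0$, possibly with negative entries.
Otherwise $(\lambda,\ldots,\lambda) \in \R^D$ lies outside the lattice generated by the vectors $({\bf 1}_\kappa(\pi_i))_\kappa$.
Then some linear functional is integral on these vectors but not on $(\lambda,\ldots,\lambda)$.
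That is, some $f \in V$ is integer-valued on the sample and has $N\,\E f \notin \Z$. This contradicts Lemmas \ref{l:approx} and \ref{l:local}(a).
So the integer solutions of (\ref{e:system}) form a coset $x^0+\Lambda$, where $\Lambda=Y \cap \Z^m$. We show that one of them is close to $x^*$.

The lattice $\Lambda$ has full rank in $Y$, and its dual $\Lambda^*$ is the projection of $\Z^m$ onto $Y$. We claim that
\begin{equation}\label{e:smooth}
\Theta:=\sum_{v \in \Lambda^*}e^{-|v|^2/2\sigma^2} \le \frac32\;.
\end{equation}
This is an instance of the connection between decoding and smoothing in \cite{CDLP}; we include the short proof.
Since $\theta$ is uniform, the distribution of the observations given $\eta$ depends only on $\eta_Y$ modulo $\Lambda^*$.
So if $\beta(y)$ is the probability that the decoder succeeds given $\eta_Y=y$, then $\sum_{v \in \Lambda^*}\beta(y+v) \le 1$.
Let $\gamma$ be the Gaussian density of $\eta_Y$. Pairing $v$ with $-v$ and using $\cosh \ge 1$ gives $\sum_v \gamma(y-v) \ge \Theta\,\gamma(y)$. Therefore
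$$
1 \ge \int_Y \gamma(y)\sum_v \beta(y+v)\,dy=\int_Y \beta(y)\sum_v\gamma(y-v)\,dy \ge \frac23\,\Theta\;,
$$
which is (\ref{e:smooth}).

We finish with a discrete Gaussian argument in the manner of Banaszczyk \cite{ban}. In this paragraph $\pi$ denotes the usual constant.
Put $s=1/(2\pi\sigma)$ and $Z(y)=\sum_{z \in \Lambda}e^{-|z+y|^2/2s^2}$ for $y \in Y$.
By Poisson summation, $Z(y)$ is a constant multiple of
$$
\sum_{v \in \Lambda^*}e^{-|v|^2/2\sigma^2}\cos(2\pi\langle v,y \rangle)\;,
$$
which lies in $[\frac12,\frac32]$ by (\ref{e:smooth}).
Let $y=x^0-x^* \in Y$, and choose $\zeta \in y+\Lambda$ with probability proportional to $e^{-|\zeta|^2/2s^2}$.
Completing the square, for $h \in Y$ we get
$$
\E\, e^{\langle h,\zeta \rangle/s^2}=e^{|h|^2/2s^2}\,\frac{Z(y-h)}{Z(y)} \le 3e^{|h|^2/2s^2}\;.
$$
Take $h$ to be $\pm ns$ times the projection of the $i$th unit vector onto $Y$. Markov's inequality gives $\Pr(|\zeta_i| \ge ns) \le 6e^{-n^2/2}$.
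Since $m \le 2n^4n!$, some $\zeta$ has $|\zeta_i|<ns<n^2/(4\tau)$ for all $i$.
The vector $x^*+\zeta$ lies in $x^0+\Lambda$, so it is an integer solution of (\ref{e:system}). It is nonnegative, because
$$
x^*_i \ge \frac{N}{2m} \ge \frac{n^6D/\tau}{4n^4D}=\frac{n^2}{4\tau}\;.
$$
This proves the theorem for large $n$.

Finally, consider any one of the finitely many remaining pairs $(n,k)$. With all of $S_n$ in place of the sample, Lemma \ref{l:local}(a) shows as above
that (\ref{e:system}) has an integer solution for every $\lambda$. Adding copies of $S_n$ to the solutions for $1 \le \lambda \le n!/k!$
gives arrays of all sufficiently large multiplicities. So these pairs are covered by increasing $C$. \qed

\section{Signed arrays}

We prove Theorem \ref{t:3}, starting with the lower bound. Let $h=\lfloor k/2 \rfloor \ge 2$.
For an $h$-set $S$, let $f_S={\bf 1}_\kappa$, where $\kappa$ is obtained from the increasing order of $S$ by exchanging its first two letters.
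Evaluate $\Delta_Sf_{S'}$ at the identity permutation. The result is $0$ if $S' \ne S$.
It is $\pm1$ if $S'=S$, since the only set $A$ that contributes consists of the second smallest letter of $S$.
So the $\binom{n}{h}$ functions $f_S$ are linearly independent.
Their pairwise products lie in $V$, so for a signed array $x$ the matrix $(\sum_\pi x(\pi)f_S(\pi)f_{S'}(\pi))_{S,S'}$ is a nonzero multiple of their Gram matrix.
It is thus nonsingular. Each permutation contributes rank at most one, so $x$ has at least $\binom{n}{h}$ nonzero values.

For the upper bound we use the usual partition of a complete uniform hypergraph into complete multipartite ones (see \cite{alon}).
Given $x:S_n \to \Z$, the {\em weight} of a sequence is the total weight of the permutations that cover it.
Call $x$ {\em homogeneous} if the weight of a sequence depends only on its pattern, that is, on the relative sizes of its letters.
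Start with weight $k!$ on the identity permutation. This is homogeneous, and each sequence of length one has weight $k!$.

Let $2 \le j \le k$. Suppose that $x$ is homogeneous and that each sequence of length $j-1$ has weight $k!/(j-1)!$.
For $\rho \in S_j$, let $c(\rho)$ be $k!/j!$ minus the weight of a sequence with pattern $\rho$.
Then $c$ is integer-valued, and it sums to zero over the $j$ positions of any one letter when the order of the others is fixed.

Choose {\em marks} $a_1<\cdots<a_{\lfloor j/2 \rfloor}$ in $[n]$. They determine consecutive, possibly empty, intervals
$$
I_1=[1,a_1-1],\quad I_2=\{a_1\},\quad I_3=[a_1+1,a_2-1],\quad I_4=\{a_2\},\quad \ldots,\quad I_j\;.
$$
If $j$ is odd, then $I_j$ ends at $n$. If $j$ is even, the letters above the last mark are left over.
For every choice of marks and every $\rho \in S_j$, add weight $c(\rho)$ to the permutation that lists $I_{\rho(1)},\ldots,I_{\rho(j)}$
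and then the leftover letters, each part in increasing order.

Consider the effect of one choice of marks on the orderings of a set $T$. If $T$ misses some $I_l$, the effect is zero, by the zero-sum property of $c$.
Otherwise all the marks lie in $T$, and the effect depends only on their ranks in $T$. So the new array is homogeneous.
If $|T|=j$, exactly one choice of marks has $T$ meeting every $I_l$, and it adds $c(\rho)$ to the ordering with pattern $\rho$.
Hence each sequence of length $j$ now has weight $k!/j!$.

The same description shows, by induction, that the weights of sequences of length at most $k$ stay bounded in terms of $k$. So do the numbers $c(\rho)$.
Step $j$ therefore increases the size by $O_k(n^{\lfloor j/2 \rfloor})$. After step $k$ we have a signed ${\rm PSCA}(n,k)$ with $\lambda=1$. \qed

\section{Open problems}

For fixed $k$ it remains open in general whether $g(n,k)=n^{\lfloor k/2 \rfloor+o(1)}$.
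By Theorem \ref{t:3}, a proof of a larger exponent would have to use the nonnegativity of the multiplicities.

For $k \ge 3$ we now have $2 \le g(2k,k) \le (8+o(1))^k$. Is $g(2k,k)$ unbounded?

An array with one permutation per constraint has multiplicity $\binom{n}{k}$.
Is $g(n,k) \le n^{O(1)}\binom{n}{k}$ for all $k$? Even this would say nothing when $t=n-k$ is fixed,
and we do not know whether $g^*(n,n-t)=o(n!/n)$ for some fixed $t$.

\end{document}
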